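# Sharp Adaptive Risk Bounds in Trend Filtering with Arbitrary Design Points and Heavy-Tailed Errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $r$th order trend filtering, in constrained and penalized form, for arbitrary design points and independent errors with four moments. We prove an oracle inequality with leading constant one and a deterministic remainder, whose constant depends on $r$ alone. When the error variances are bounded below, the inequality can be reversed. It therefore gives the risk up to a constant factor for every design, signal and tuning parameter. For splines with $k$ knots, we obtain the rate $\frac{k+1}{n}\log\frac{en}{k+1}$ on every design under a minimum length condition. For $r\ge3$ the logarithm disappears when the knots are separated and the design is coarsely regular. Both conclusions extend to random designs under integrated squared error. Four moments are necessary already for $r=1$.

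**Keywords.** Discrete splines, divided differences, dual certificate, oracle inequality, random design, total variation.

## 1. Introduction

Suppose that we observe $Y_i=f^*(x_i)+\xi_i$ at design points $x_1<\dots<x_n$ and wish to estimate $\theta^*=(f^*(x_1),\dots,f^*(x_n))$. Nothing is assumed about the spacing of the $x_i$. The errors are independent, need not be identically distributed, and satisfy

$$\mathbb E\xi_i=0,\qquad \mathbb E\xi_i^4\le\sigma^4. \tag{1}$$

Fix $r\ge1$ and $n>r$. For a set $A$ of indices, let $\theta[A]$ be the divided difference of $\theta\in\mathbb R^n$ at the points $x_i$, $i\in A$. Define

$$(D\theta)_j=\theta[\{j+1,\dots,j+r\}]-\theta[\{j,\dots,j+r-1\}],\qquad 1\le j\le n-r .$$

The constrained and penalized trend filtering estimators are

$$\hat\theta_V=\mathop{\rm argmin}_{\|D\theta\|_1\le V}\|Y-\theta\|^2,\qquad \hat\theta_\lambda=\mathop{\rm argmin}_{\theta}\Big\{\tfrac12\|Y-\theta\|^2+\lambda\|D\theta\|_1\Big\}.$$

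Up to a factor $(r-1)!$, $D$ is the usual operator for unequally spaced inputs [19, 20]. For $x_i=i/n$ it is $n^{r-1}/(r-1)!$ times the $r$th difference. We measure risk by $R(\hat\theta,\theta^*)=n^{-1}\mathbb E\|\hat\theta-\theta^*\|^2$.

These estimators go back to [10, 13, 16, 17]. Under *weak sparsity*, where only $\|D\theta^*\|_1$ is controlled, they attain the minimax rate [13, 18], also for uneven designs with small gaps [20]. Under *strong sparsity*, $D\theta^*$ has only $k$ nonzero entries, called knots, and one hopes for a risk close to $\sigma^2(k+1)/n$. For $r=1$, see [6, 11].

The basic strong sparsity result for general $r$ is Theorem 2.2 of Guntuboyina, Lieu, Chatterjee and Sen [9]. For $x_i=i/n$, Gaussian errors, and any $\theta$ with $k\ge1$ knots and $\|D\theta\|_1=V$, it gives

$$R(\hat\theta_V,\theta^*)\le\frac{\|\theta-\theta^*\|^2}{n}+\frac{C_r\sigma^2}{n}\Big[L_k+\delta^2\Big(\frac n{k+1}\Big)^{2r-1}\log\frac{en}{k+1}+(n^{2r-1}\delta^2)^{\frac1{2r}}\Big]. \tag{2}$$

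Here and below,
$$L_k=(k+1)\log\frac{en}{k+1}.$$
The quantity $\delta^2$ is the sum of $\min(n_i,n/(k+1))^{1-2r}$ over the lengths $n_i$ of the two end pieces of $\theta$ and of the pieces between knots of opposite sign. When these pieces are long, the bracket is of order $L_k$.

For the penalized estimator with $r\ge2$, the bound in [9] has an extra term $(k+1)^{2r}/n$. Ortelli and van de Geer [14] removed it for $r\le4$, at the price of another logarithm. General $r$ is described as open in [4]. Heavy tails have been treated by changing the loss [12] and, for $r=1$, in the pointwise limit theory of [8]. The latter also reports an earlier mean squared error bound for $r=1$ under four moments and a further tail condition. To our knowledge, the known strong sparsity bounds for $r\ge2$ all concern equally spaced designs. Section 5.1 of [9] anticipates an extension to designs with all gaps of order $1/n$, and leaves random designs open.

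We improve (2) as follows.

1. We prove an oracle inequality for **every design** and all errors satisfying (1), with a constant that does not depend on the design. It can be reversed, so it gives the exact order of the risk (Theorems 2.1 and 2.7).
2. Its explicit form contains (2) without the middle term, and has a minimum length condition that makes sense on any design (Corollary 2.3).
3. For $r\ge3$, the logarithm can be removed under a separation condition (Theorem 2.4).
4. The rates extend to random designs and integrated loss (Corollary 2.5).

Section 2 states the results, Section 3 outlines the proofs, and Section 4 discusses what remains open. The proofs are in the appendices.

## 2. Main Results

We write $C_r$ for constants that depend only on $r$, and $C_r(c)$ if they also depend on $c$. They never depend on the design.

Let $\mathcal P$ be the space of polynomials of degree at most $r-1$, identified with their values on the design. A *block* is a set $B=[a,b]$ of consecutive indices, and $\|\cdot\|_B$ is the Euclidean norm on $B$. All partitions are partitions into blocks. Put

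$$p_j(x)=\prod_{l=1}^{r-1}(x-x_{j+l}),\qquad (h_j)_i=p_j(x_i)\,1\{i>j\}.$$

The $h_j$ are the falling factorial vectors of [20]. For a partition $\mathcal B$, let $\psi_j(\mathcal B)$ be the distance from $h_j$ to the vectors that agree with a member of $\mathcal P$ on each block of $\mathcal B$.

A *certificate at level* $\lambda\ge0$ is a vector $u\in\mathbb R^{n-r}$ together with a partition $\mathcal B$ of $[1,n]$ such that

$$|u_j|+\sigma\psi_j(\mathcal B)\le\lambda\qquad\text{for all } j. \tag{3}$$

Taking the infimum over these certificates, define

$$\Delta(\theta,\lambda)=\inf_{u,\mathcal B}\Big\{\sigma^2|\mathcal B|+\|D^Tu\|^2+\lambda\|D\theta\|_1-\langle u,D\theta\rangle\Big\}.$$

The first term plays the role of variance and the second of shrinkage bias. The rest is nonnegative, and vanishes if $u_j=\lambda\,\mathrm{sgn}(D\theta)_j$ at every knot.

For lower bounds we also assume that, for some $\kappa>0$,

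$$\mathbb E\xi_i^2\ge\kappa\sigma^2\qquad\text{for all } i. \tag{4}$$

### 2.1. Results for the Constrained Estimator

For $\|D\theta\|_1\le V$, let
$$\Delta_V(\theta)=\inf_{\lambda\ge0}\big\{\Delta(\theta,\lambda)+\lambda(V-\|D\theta\|_1)\big\}.$$

**Theorem 2.1.** *Assume (1). For every design, every $\theta^*\in\mathbb R^n$ and every $V\ge0$,*

$$R(\hat\theta_V,\theta^*)\le\frac1n\inf_{\|D\theta\|_1\le V}\Big\{\|\theta-\theta^*\|^2+C_r\Delta_V(\theta)\Big\}. \tag{5}$$

*If (4) also holds, the right side of (5) is at most $C_r(\kappa)\,R(\hat\theta_V,\theta^*)$.*

Thus (5) cannot be improved by more than a constant factor at any signal. Moreover, any two error distributions satisfying (1) and (4) give risks of the same order.

**Remark 2.1 (Comparison to existing results).** Certificates are a version of the interpolating vectors and mock variables of [14]. There, the design is equally spaced, the errors are Gaussian, and the analogue of $\psi_j$ in (3) is multiplied by a factor of order $\sqrt{\log n}$. Dropping that factor is what allows a matching lower bound.

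To make (5) explicit, we measure the size of a block by

$$\rho(B)=\min\{\|p\|_B:\ p\text{ monic of degree }r-1\}.$$

Let $N(t)$ be the least size of a partition of $[1,n]$ in which every block is a singleton or has $\rho(B)\le t$.

Suppose $\theta$ has knots $j_1<\dots<j_k$, with signs $s_i=\mathrm{sgn}(D\theta)_{j_i}$. Put $j_0=0$, $j_{k+1}=n-r+1$ and $s_0=s_{k+1}=0$. The polynomial pieces of $\theta$ are the blocks $B_i=[j_i+1,\,j_{i+1}+r-1]$, $0\le i\le k$. Define

$$H(\theta)=\sum_{i:\,s_i\ne s_{i+1}}\rho(B_i)^{-2}.$$

**Theorem 2.2.** *For every design, every $\theta$ with $k$ knots and every $\lambda>0$,*
$$\Delta(\theta,\lambda)\le C_r\big\{\sigma^2L_k+\sigma^2N(\lambda/\sigma)+\lambda^2H(\theta)\big\}.$$

We say that $\theta$ satisfies the *minimum length condition* with constant $c$ if

$$\rho(B_i)^2\ge c\,n(k+1)^{1-2r}\qquad\text{whenever } s_i\ne s_{i+1}. \tag{6}$$

**Corollary 2.3.** *Assume (1), and let the design be any set of $n$ points in $[0,1]$. For every $\theta$ with $k$ knots and $\|D\theta\|_1=V$,*

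$$R(\hat\theta_V,\theta^*)\le\frac{\|\theta-\theta^*\|^2}{n}+\frac{C_r\sigma^2}{n}\Big[L_k+\big(nH(\theta)\big)^{\frac1{2r}}\Big]. \tag{7}$$

*If $\theta$ satisfies (6), the bracket is at most $C_r(c)L_k$.*

**Remark 2.2 (On the minimum length condition).** By (12) below, (6) holds if each piece concerned contains $r$ groups of order $n/(k+1)$ points, at mutual distances at least of order $1/(k+1)$. The rest of the design is unrestricted.

If all gaps are at least $c/n$, then (12) gives $\rho(B)^2\ge|B|^{2r-1}n^{2-2r}/C_r(c)$ for $|B|\ge r$. For $x_i=i/n$ we get $nH(\theta)\le C_rn^{2r-1}\delta^2$, so (7) implies (2) without its middle term. For example, suppose $k$ is bounded and a piece between knots of opposite sign has bounded length. Then the remainder in (2) is of order $\sigma^2n^{2r-2}\log n$, while that in (7) is of order $\sigma^2n^{-1/(2r)}$.

For $r=1$ the logarithm in $L_k$ is needed [9, Lemma 2.4]. For higher orders it can be removed.

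**Theorem 2.4.** *Let $r\ge3$, let the design lie in $[0,1]$, and let $c,\eta\in(0,1]$ satisfy $cn\eta\ge r$. Assume the following.*

- *Every subinterval of $[0,1]$ of length $\eta$ contains at least $cn\eta$ design points.*
- *There are indices $m_1<m_2<\cdots$ such that $0,x_{m_1},x_{m_2},\dots,1$ are at least $12r\eta$ apart.*
- *Every knot of $\theta$ equals some $m_l-1$ or $m_l$, and knots at adjacent indices have the same sign.*

*Then $\Delta(\theta,\lambda)\le C_r(c)\sigma^2/\eta$ for $\lambda=r^2(12r\eta)^{r-1}\sigma\sqrt{2n\eta}$.*

If $\theta^*$ satisfies these conditions with $\eta$ of order $1/(k+1)$, and $V=\|D\theta^*\|_1$, then (5) gives the parametric rate $\sigma^2(k+1)/n$.

We turn to random designs. Write $\hat\theta_V=p+\sum_j(D\hat\theta_V)_jh_j$ with $p\in\mathcal P$. Its discrete spline interpolant is
$$\hat f(x)=p(x)+\sum_j(D\hat\theta_V)_j\,p_j(x)1\{x>x_{j+r-1}\}.$$

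**Corollary 2.5.** *Let the design be an ordered i.i.d. sample from a density $\nu$ on $[0,1]$ with $c\le\nu\le1/c$, independent of errors satisfying (1). Let*
$$f^*(x)=p^*(x)+\sum_{l=1}^ka_l(x-t_l)^{r-1}1\{x>t_l\},$$
*where $p^*\in\mathcal P$, $a_l\ne0$ and $0=t_0<\dots<t_{k+1}=1$. Put $a_0=a_{k+1}=0$ and $V=\sum|a_l|$. Suppose that $t_{l+1}-t_l\ge c/(k+1)$ whenever $\mathrm{sgn}\,a_l\ne\mathrm{sgn}\,a_{l+1}$.*

*There is $C=C_r(c)$ such that, if $k+1\le n/(C\log n)$, then with probability at least $1-1/n$ over the design,*

$$\mathbb E_\xi\int(\hat f-f^*)^2\nu\,dx\le C\Big\{\frac{\sigma^2L_k}{n}+V^2\Big(\frac{\log n}n\Big)^{2r-1}\Big\}.$$

*If $r\ge3$ and $t_{l+1}-t_l\ge c/(k+1)$ for all $l$, the right side can be replaced by $C\{\sigma^2(k+1)/n+V^2(\log n/n)^4\}$.*

The fourth moment in (1) cannot be replaced by a lower one.

**Lemma 2.6.** *Let $r=1$, $2\le q<4$ and $n=16m^2$ for an integer $m\ge1$. There are i.i.d. symmetric errors with $\mathbb E|\xi_i|^q=1$, and a signal $\theta^*$ with $k+1=4\sqrt n$ pieces of equal length, such that for $V=\|D\theta^*\|_1$,*
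$$nR(\hat\theta_V,\theta^*)\ge n^{2/q}/(4e).$$

This signal satisfies (6) with $c=1$, and $n^{2/q}/L_k\to\infty$.

### 2.2. Results for the Penalized Estimator

**Theorem 2.7.** *Assume (1). For every design, every $\theta^*$ and every $\lambda\ge0$,*

$$R(\hat\theta_\lambda,\theta^*)\le\frac1n\inf_{\theta\in\mathbb R^n}\Big\{\|\theta-\theta^*\|^2+C_r\Delta(\theta,\lambda)\Big\}.$$

*If (4) also holds, the right side is at most $C_r(\kappa)\,R(\hat\theta_\lambda,\theta^*)$.*

Theorems 2.2 and 2.4 therefore apply to $\hat\theta_\lambda$ as well.

**Corollary 2.8.** *Assume (1). Let the design lie in $[0,1]$, and let $\theta^*$ have $k$ knots and satisfy (6). For every $r\ge1$ and $\lambda=\sigma\sqrt n\,(k+1)^{1/2-r}$,*
$$R(\hat\theta_\lambda,\theta^*)\le C_r(c)\,\sigma^2L_k/n.$$

Even for equally spaced points and Gaussian errors, this has neither the term $(k+1)^{2r}/n$ of [9] nor the extra logarithm and the restriction $r\le4$ of [14].

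## 3. Proof Ideas

As in [9, 15], the risk is governed by how well the errors can be approximated by subgradients of the penalty. Given a certificate, call $w_j=\lambda-|u_j|$ its *slack*. Condition (3) says that the slack covers one standard deviation of the integrated errors at each $j$. The task is to cover all $j$ at once, without losing a logarithm and without using any regularity of the design.

We do this by showing that the slack is regular. Where $D^Tu$ is small, $w_j$ is comparable to $\ell(p_j)$ for a linear functional $\ell$. Walsh's coincidence theorem gives a bounded number of further cuts after which $\ell$ has a positivity property. On the resulting blocks, $h_j/w_j$ equals, modulo polynomials, one fixed vector times a monotone sequence. This reduces every order and every design to weighted partial sums, which four moments suffice to control.

For the lower bound, we average the estimator's own dual solution to obtain $u$. If its slack is too small on many disjoint blocks, these blocks support many discrete splines along which the estimator follows the noise. Each such spline contributes a multiple of $\sigma^2$ to $nR$.

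## 4. Discussion

### 4.1. Weakening our assumptions

The upper bounds use the errors only through Proposition B.1(ii), and that inequality is preserved by convex combinations of error vectors. They therefore also hold for linear processes $\xi_i=\sum_la_l\zeta_{i-l}$ whose independent innovations satisfy (1), with $\sigma$ replaced by $\sigma\sum|a_l|$. Lemma 2.6 settles the number of moments only for $r=1$. We have not determined it for $r\ge2$.

### 4.2. Constrained and penalized estimators

It is observed in [9, Section 5.2], using [15], that the ideally constrained estimator beats every penalized one in the low noise limit. The gain is at most a constant factor. Under (1) and (4), Theorems 2.1 and 2.7 show that $\inf_VR(\hat\theta_V,\theta^*)$ and $\inf_\lambda R(\hat\theta_\lambda,\theta^*)$ are both of order
$$n^{-1}\inf_{\theta,\lambda}\{\|\theta-\theta^*\|^2+\Delta(\theta,\lambda)\}.$$

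### 4.3. Tuning parameters

Our tuning parameters are deterministic, and the explicit rates use choices that depend on the signal. See [5] for cross validation. The reverse inequalities concern trend filtering itself and are not minimax lower bounds.

## Appendix A. Preliminaries

### A.1. Divided differences

For a set $S$ of indices, let $p_S(x)=\prod_{i\in S}(x-x_i)$. Let $I_S\theta$ be the polynomial of degree less than $|S|$ that interpolates $\theta$ on $S$. Newton's formula is

$$I_{S\cup i}\theta=I_S\theta+\theta[S\cup i]\,p_S\qquad(i\notin S). \tag{8}$$

We have $h_j[\{i,\dots,i+r-1\}]=1\{i>j\}$, so $Dh_j$ is the $j$th unit vector. Hence $D$ is onto, its kernel is $\mathcal P$, and every $v\perp\mathcal P$ equals $D^Tu$ with $u_j=\langle v,h_j\rangle$.

The *rows* of a block $B=[a,b]$ are the indices in $J(B)=[a,b-r]$. On $B$, $h_j$ equals $p_j$ if $j<a$ and vanishes if $j>b-r$. For every $\alpha$,

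$$\alpha-\sum_{j\in J(B)}(D\alpha)_jh_j\quad\text{agrees on } B \text{ with a member of }\mathcal P. \tag{9}$$

Put $\psi_j(B)=\min_{p\in\mathcal P}\|h_j-p\|_B$. It is positive exactly for $j\in J(B)$, and it increases with $B$. Thus $\psi_j(\mathcal B)=\psi_j(B)$ if $j$ is a row of some $B\in\mathcal B$, and $\psi_j(\mathcal B)=0$ otherwise.

If $i\notin A$ lies between $\min A$ and $\max A$, then $\theta[A]$ is a convex combination of the two divided differences obtained by replacing $\min A$ or $\max A$ by $i$. By iteration, it is a convex combination of divided differences over consecutive indices. Consequently,

$$h_j[A]\ge0\ \text{ if }|A|=r+1;\qquad h_j[A]\in[0,1]\text{ is nonincreasing in }j\ \text{ if }|A|=r. \tag{10}$$

For $|B|\ge r$, give each $r$-subset $A\subset B$ a probability $\mu_A$ proportional to its squared Vandermonde determinant. Let $\Pi_Bf\in\mathcal P$ be the least squares fit to $f$ on $B$. The Cauchy–Binet formula gives the classical identities

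$$\Pi_Bf=\sum_A\mu_AI_Af,\qquad \min_{\deg p\le r-2}\|f-p\|_B^2=\rho(B)^2\sum_A\mu_Af[A]^2. \tag{11}$$

By (10) and (11), $\psi_j(B)\le\rho(B)$.

Suppose $B$ contains $r$ groups of at least $m$ points each, at mutual distances at least $\eta$, all inside an interval $I$. Given $p\in\mathcal P$, pick in each group a point where $p^2\le\|p\|_B^2/m$. Lagrange interpolation at these points yields

$$\rho(B)^2\ge m\eta^{2r-2}/r^2,\qquad \sup_I|p|\le r(|I|/\eta)^{r-1}\|p\|_B/\sqrt m . \tag{12}$$

We also use *greedy splitting*. A block carrying nonnegative masses of total $M$ can be split into at most $2M/t+1$ blocks, each a singleton or of mass at most $t$. To do so, scan from the left. Whenever the accumulated mass exceeds $t$, make the current point a singleton and start again.

### A.2. Positive functionals

Call a linear functional $\ell$ on $\mathcal P$ *positive on* $B$ if $\ell(p_S)>0$ for all $S\subset B$ with $|S|=r-1$. Put
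$$\rho_\ell(B)=\min\{\|p\|_B: p\in\mathcal P,\ \ell(p)=1\}.$$
The coefficient $\ell^*$ of $x^{r-1}$ is positive on every block, and $\rho_{\ell^*}=\rho$.

We need Walsh's coincidence theorem (see [3, Section 2]). It states that if a polynomial $F(y_1,\dots,y_d)$ is symmetric and affine in each variable, and the $y_l$ lie in a closed disc, then $F(y_1,\dots,y_d)=F(t,\dots,t)$ for some $t$ in that disc.

**Lemma A.1.** *For any $\ell$, there is a partition of $[1,n]$ into at most $2r-1$ blocks such that, on each block that is not a singleton, $\ell$ is positive, $-\ell$ is positive, or $\ell=0$.*

*Proof.* Let $r\ge2$ and $\ell\ne0$, the other cases being trivial. Extend $\ell$ complex linearly and put $F(y)=\ell\big(\prod_{l=1}^{r-1}(x-y_l)\big)$. The polynomial $F(t,\dots,t)$ is nonzero, because the powers $(x-t)^{r-1}$ span $\mathcal P$.

Cut the design at the real parts of its at most $r-1$ roots. Make any design point equal to such a real part a singleton. For any other block $[a,b]$, the disc with diameter $[x_a,x_b]$ contains no root. By Walsh's theorem, $F$ has no zero on $[x_a,x_b]^{r-1}$, so it has constant sign there. ∎

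The next lemma is a discrete relative of Marsden's identity for B-splines.

**Lemma A.2.** *Let $\ell$ be positive on $B$ and let $j\in J(B)$. On $r$-subsets $A\subset B$, the quantity $\ell(I_Ah_j)$ does not decrease when an element of $A$ is replaced by a larger one. It lies in $[0,\ell(p_j)]$.*

*Proof.* Let $|S|=r-1$ and let $i<i'$ lie outside $S$. By (8) and (10),
$$\ell(I_{S\cup i'}h_j)-\ell(I_{S\cup i}h_j)=(x_{i'}-x_i)\,h_j[S\cup\{i,i'\}]\,\ell(p_S)\ge0 .$$
On the first $r$ indices of $B$ the interpolant is $0$. On the last $r$ it is $p_j$. ∎

For $B=[a,b]$ with $|B|\ge r$, let $v^{B,\ell}$ be the vector that vanishes off $B$, is in $\mathcal P$ on $B$, and satisfies $\langle v^{B,\ell},p\rangle=\ell(p)$ for $p\in\mathcal P$. Its norm is $1/\rho_\ell(B)$, and $\langle v^{B,\ell},h_j\rangle=\ell(\Pi_Bh_j)$. If $\ell$ is positive on $B$, then (11) and Lemma A.2 give

$$\langle v^{B,\ell},h_j\rangle\ \begin{cases}=\ell(p_j),& j<a,\\ \in[0,\ell(p_j)],& j\in J(B),\\ =0,& j>b-r.\end{cases} \tag{13}$$

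Write $v^B=v^{B,\ell^*}$ and $\tau_j^B=\langle v^B,h_j\rangle$. By (10) and (11), $\tau^B_j$ decreases monotonically from $1$ to $0$.

## Appendix B. Proofs of the Main Results

The following two propositions are proved in Appendix C.

**Proposition B.1.** *Let $\|u\|_\infty\le\lambda$, $w_j=\lambda-|u_j|$ and $0<\epsilon\le1$. Suppose that $\epsilon\sigma\psi_j(\mathcal B)\le w_j$ for all $j$, and put $Q=\sigma^2|\mathcal B|+\|D^Tu\|^2$.*

*(i) There is a partition $\mathcal B'$ with $\sigma\psi_j(\mathcal B')\le w_j$ for all $j$ and $\sigma^2|\mathcal B'|\le C_r(\epsilon)Q$.*

*(ii) Under (1), there is a random variable $X\ge0$ with $\mathbb EX^2\le C_r(\epsilon)Q$ such that, almost surely,*
$$\langle\xi,\alpha\rangle\le X\|\alpha\|+\frac14\sum_jw_j|(D\alpha)_j|\qquad\text{for all }\alpha\in\mathbb R^n .$$

**Proposition B.2.** *Assume (1) and (4). Let $\hat\lambda\in\mathbb R$ and $\hat u\in\mathbb R^{n-r}$ be integrable random elements. Let $\varsigma_j\in\{-1,1\}$ be fixed, and put $w_j=\mathbb E|\hat\lambda-\varsigma_j\hat u_j|$. There are $\epsilon=\epsilon(r,\kappa)\in(0,1]$ and a partition $\mathcal B$ such that*
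$$\epsilon\sigma\psi_j(\mathcal B)\le w_j\ \text{ for all }j,\qquad \sigma^2|\mathcal B|\le C_r(\kappa)\,\mathbb E\|\xi-D^T\hat u\|^2 .$$

### B.1. Proofs of Theorems 2.1 and 2.7

Write $\hat\theta$ for either estimator. For $w_j=\lambda-|u_j|$ and any $\alpha$,

$$\sum_jw_j|(D\alpha)_j|\le\lambda\|D\alpha\|_1-\langle u,D\alpha\rangle. \tag{14}$$

**Upper bounds.** Fix $\theta$ and a certificate $(u,\mathcal B)$ at level $\lambda$. In the constrained case, $\theta$ is feasible, $\lambda$ is arbitrary, and we set $\bar V=V$. In the penalized case, set $\bar V=\|D\theta\|_1$. Let $G=\lambda\bar V-\langle u,D\theta\rangle$ and $\alpha=\hat\theta-\theta$.

In both cases, optimality of $\hat\theta$ and (14) give
$$\langle\hat\theta-Y,\alpha\rangle\le\lambda\bar V-\lambda\|D\hat\theta\|_1\le G-\langle D^Tu,\alpha\rangle-\sum_jw_j|(D\hat\theta)_j| .$$
Add the inequality of Proposition B.1(ii), with $\epsilon=1$. Since $\sum_jw_j|(D\theta)_j|\le G$, we get
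$$\langle\hat\theta-\theta^*,\alpha\rangle\le(X+\|D^Tu\|)\|\alpha\|+2G .$$
Twice the left side equals $\|\hat\theta-\theta^*\|^2+\|\alpha\|^2-\|\theta-\theta^*\|^2$. Therefore
$$\|\hat\theta-\theta^*\|^2\le\|\theta-\theta^*\|^2+(X+\|D^Tu\|)^2+4G .$$
Taking expectations and infima proves both upper bounds.

**Lower bounds.** The optimality conditions give $Y-\hat\theta=D^T\hat u$, with $\|\hat u\|_\infty\le\hat\lambda$, where:

- in the constrained case, $\hat\lambda=\|\hat u\|_\infty$ and $\langle\hat u,D\hat\theta\rangle=\hat\lambda V$;
- in the penalized case, $\hat\lambda=\lambda$ and $\langle\hat u,D\hat\theta\rangle=\lambda\|D\hat\theta\|_1$.

The variables $\hat\theta,\hat u,\hat\lambda$ are Lipschitz in $Y$, hence square integrable. Put
$$\bar\theta=\mathbb E\hat\theta,\qquad u=\mathbb E\hat u,\qquad\lambda=\mathbb E\hat\lambda,\qquad\mathcal R=\mathbb E\|\hat\theta-\theta^*\|^2 .$$
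Since $\hat\theta-\theta^*=\xi-D^T\hat u$, we have $\|D^Tu\|^2=\|\bar\theta-\theta^*\|^2\le\mathcal R$.

Choose $\varsigma_j$ with $\varsigma_ju_j=|u_j|$. Then $\mathbb E|\hat\lambda-\varsigma_j\hat u_j|=\lambda-|u_j|=w_j$. Propositions B.2 and B.1 now give a certificate $(u,\mathcal B')$ at level $\lambda$, and a variable $X$, with
$$\sigma^2|\mathcal B'|+\mathbb EX^2\le C_r(\kappa)\mathcal R.$$

Let $G=\mathbb E\langle\hat u,D\hat\theta\rangle-\langle u,D\bar\theta\rangle$. In the constrained case, $\bar\theta$ is feasible and $G=\lambda V-\langle u,D\bar\theta\rangle$. In the penalized case, $G\ge\lambda\|D\bar\theta\|_1-\langle u,D\bar\theta\rangle$ by Jensen's inequality. So it remains only to prove $G\le C_r(\kappa)\mathcal R$.

In both cases $\mathbb E\langle\hat u,D\hat\theta\rangle\ge\lambda\mathbb E\|D\hat\theta\|_1$. By (14), $\mathbb E\sum_jw_j|(D\hat\theta)_j|\le G$. By Jensen's inequality, $\mathbb E\sum_jw_j|(D(\hat\theta-\bar\theta))_j|\le2G$. Proposition B.1(ii) then yields
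$$G=\mathbb E\langle D^T\hat u,\hat\theta-\bar\theta\rangle=\mathbb E\langle\xi,\hat\theta-\bar\theta\rangle-\mathbb E\|\hat\theta-\bar\theta\|^2\le(\mathcal R\,\mathbb EX^2)^{1/2}+G/2 .$$
Hence $G\le C_r(\kappa)\mathcal R$. ∎

### B.2. Proof of Theorem 2.2

The next lemma supplies slack next to a knot.

**Lemma B.3.** *For every block $B$, there are a partition $\mathcal B$ of $B$ and a vector $\phi\ge0$ vanishing off $J(B)$ such that $\psi_j(\mathcal B)\le\phi_j$ on $J(B)$ and $|\mathcal B|+\|D^T\phi\|^2\le C_r\log(e|B|)$.*

*Proof.* If $|B|\le r$, take $\phi=0$. Otherwise restrict the design to $B$, so that $n=|B|$. Let $\xi$ be standard Gaussian, and let $\hat g$ be its projection onto the cone $\{g:Dg\ge0\}$.

We bound $\mathbb E\|\hat g\|^2$ by an argument of Bellec [2]. Lowering the order of the consecutive divided differences by one adds at most one sign change. So each member of the cone has at most $r$ monotone runs. The cone thus lies in a union of at most $(2n)^r$ products of at most $r$ monotone cones.

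The projection of $\xi$ onto a monotone cone in $\mathbb R^m$ has expected squared norm $\sum_{i\le m}1/i$ [1]. Also, $\|\hat g\|$ is at most the largest norm of the projections of $\xi$ onto the product cones. Gaussian concentration and a union bound give $\mathbb E\|\hat g\|^2\le C_r\log(en)$.

Now $\xi-\hat g=D^T\hat u$ with $\hat u\le0$. Apply Proposition B.2 with $\hat\lambda=0$, $\varsigma_j=1$ and $\sigma^4=3$. Then $w=-\mathbb E\hat u$ and $D^Tw=\mathbb E\hat g$. Take $\phi=w/(\epsilon\sigma)$. ∎

*Proof of Theorem 2.2.* By scaling, let $\sigma=1$. We construct a certificate with $u_{j_i}=\lambda s_i$ for all knots.

Consider a piece $B_i=[a,b]$. Let $M_i=C_r\log(e|B_i|)\ge1$ be the bound in Lemma B.3, and put $t_i=\lambda/(2\sqrt{M_i})$. Call a sub-block *small* if it is a singleton or has $\rho\le t_i$. On a small block $B$, the vector in Lemma B.3 satisfies

$$\phi_j=\langle D^T\phi,h_j\rangle\le\|D^T\phi\|\,\psi_j(B)\le\lambda/2. \tag{15}$$

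Let $a'$ be the least index with $\rho([a,a'])>t_i$, and $b'$ the greatest with $\rho([b',b])>t_i$.

*Case 1: both exist and $a'<b'$.* Put $v^{(i)}=\lambda s_iv^{[a,a']}-\lambda s_{i+1}v^{[b',b]}$, so that $\|v^{(i)}\|^2\le8M_i$. Split $B_i$ into the small blocks $[a,a'-1]$, $\{a'\}$, $\{b'\}$, $[b'+1,b]$ and the *middle block* $[a'+1,b'-1]$. Empty blocks are discarded.

*Case 2: otherwise.* Put $v^{(i)}=\lambda(s_i-s_{i+1})v^{B_i}$, so that $\|v^{(i)}\|^2\le4\lambda^2\rho(B_i)^{-2}1\{s_i\ne s_{i+1}\}$. Either $B_i$ is small, or it splits into the small blocks $[a,a'-1]$, $\{a'\}$, $[a'+1,b]$.

The vector $\sum_iv^{(i)}$ is orthogonal to $\mathcal P$, because $\sum_i(s_i-s_{i+1})=0$. Write it as $D^Tu^0$. By (13), for $j_i\le j\le j_{i+1}$,
$$u^0_j=\begin{cases}\lambda s_i\tau_j^{[a,a']}+\lambda s_{i+1}(1-\tau_j^{[b',b]})&\text{in Case 1},\\ \lambda s_i\tau_j^{B_i}+\lambda s_{i+1}(1-\tau_j^{B_i})&\text{in Case 2}.\end{cases}$$
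Thus $|u^0_j|\le\lambda$ and $u^0_{j_i}=\lambda s_i$, and $u^0$ vanishes on the rows of middle blocks. In Case 1, $u^0$ does not change sign on the rows of a small block. In Case 2 it is monotone, so one more cut achieves the same.

On the rows of each small block, put $u=u^0-\phi$ if $u^0\ge0$ there, and $u=u^0+\phi$ otherwise. Elsewhere put $u=u^0$. By (15), $|u_j|+\phi_j\le\lambda$ on these rows.

Let $\mathcal B$ have all of the following cuts: those at the ends of the pieces, those made above, those of Lemma B.3 in each small block, and those of a partition attaining $N(\lambda)$. Then (3) holds:

- On rows of small blocks, $\psi_j(\mathcal B)\le\phi_j$.
- On rows of middle blocks, $u_j=0$ and $\psi_j(\mathcal B)\le\lambda$, because $\psi_j\le\rho$.
- Every other row, including each knot, straddles a cut, so $\psi_j(\mathcal B)=0$.

Each index belongs to at most $r$ pieces. Therefore
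$$|\mathcal B|+\|D^Tu\|^2\le C_r\Big\{N(\lambda)+\sum_iM_i+\lambda^2H(\theta)\Big\}.$$
Finally, $\sum_i|B_i|\le rn$, so concavity of the logarithm gives $\sum_iM_i\le C_rL_k$. ∎

### B.3. Proofs of Corollaries 2.3 and 2.8

For an integer $m\le n$, cut $[0,1]$ into $m$ equal intervals, and cut the indices into at most $m$ runs of size at most $2n/m$. This gives at most $2m$ blocks, each with $\rho^2\le2nm^{1-2r}$. Since also $N(t)\le n$,
$$N(t)\le C_r\big\{1+(n/t^2)^{1/(2r-1)}\big\}.$$

For Corollary 2.3, combine Theorems 2.1 and 2.2 with $\lambda^2=\sigma^2n(1+nH(\theta))^{(1-2r)/(2r)}$. Condition (6) gives $nH(\theta)\le(k+1)^{2r}/c$. This proves the last assertion of Corollary 2.3. With Theorems 2.2 and 2.7, it also proves Corollary 2.8. ∎

### B.4. Proof of Theorem 2.4

Put $W=12r\eta$ and $\gamma=\sigma\sqrt{2n\eta}\,W^{r-3}$, so that $\lambda=r^2W^2\gamma$. Fix $m=m_l$, and let $s$ be the sign of the knots at $m-1$ and $m$ (arbitrary if there are none).

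Divide the window $(x_m-W/2,\,x_m+W/2]$ into six equal intervals, with index blocks $A_1,\dots,A_6$. The windows for different $l$ are disjoint. Let $Z=[m+1,m+r-2]$, which lies in $A_4$, and define $\ell(p)=p[Z]$.

If $|S|=|T|+1\ge2$, the mean value theorem for divided differences gives

$$p_S[T]=e_2(\zeta-x_i:i\in S) \tag{16}$$

for some $\zeta$ in the convex hull of $\{x_i:i\in T\}$. Here $e_2$ is the second elementary symmetric polynomial. The value is positive if $S$ lies on one side of $T$. Thus $\ell$ is positive on $A_1$ and on $A_6$.

Also $\ell(p_j)\ge0$ for all $j$. Indeed, let $S=[j+1,j+r-1]$. If $Z\subset S$, that is, if $j\in\{m-1,m\}$, then $\ell(p_j)=0$. Otherwise $\ell(p_j)=p_{S\setminus Z}[Z\setminus S]$, and $S\setminus Z$ lies on one side of $Z\setminus S$. By (16), $\gamma\ell(p_j)\le\lambda/2$ on the rows of the window.

Define $q^0$ and $q^1$ by
$$D^Tq^0=v^{A_5}-v^{A_2},\qquad D^Tq^1=v^{A_6,\ell}-v^{A_1,\ell}.$$
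By (13), both vanish off the rows of the window. On those rows, $0\le q^0_j\le1$ and $0\le q^1_j\le\ell(p_j)$. Moreover $q^0_{m-1}=q^0_m=1$, and $q^1_j=\ell(p_j)$ wherever $q^0_j\ne0$.

Let $u$ be the sum over all windows of $s(\lambda q^0-\gamma q^1)$. Then $u_j=\lambda s$ at the knots. The slack is at least $\gamma\ell(p_j)$ where $q^0_j\neq0$, and at least $\lambda/2$ on all other rows.

Each $A_i$ contains $r$ groups of at least $cn\eta$ points at mutual distances at least $\eta$. By (12), and the equivalence of norms on $\mathcal P$ after rescaling the window,
$$\|v^{A_i}\|\le C_r(c)\frac{\eta^{1-r}}{\sqrt{n\eta}},\qquad\|v^{A_i,\ell}\|\le C_r(c)\frac{\eta^{3-r}}{\sqrt{n\eta}} .$$
So each of the at most $1/\eta$ windows contributes at most $C_r(c)\sigma^2$ to $\|D^Tu\|^2$.

Choose $\mathcal B$ with at most $C_r/\eta$ blocks, each of diameter at most $\eta$ and with at most $2n\eta$ points, so that every element of every $Z$ is a singleton. Then $\sigma\psi_j(\mathcal B)\le\sigma\sqrt{2n\eta}\,\eta^{r-1}\le\lambda/2$ for all $j$.

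It remains to check (3) when $q_j^0\ne0$ and $j$ is a row of some $B=[a,b]\in\mathcal B$. If $B$ lies to the right of $Z$, use $\psi_j(B)\le\|p_j\|_{[a,j]}$. If it lies to the left, use $\psi_j(B)\le\|p_j\|_{[j+r,b]}$. In either case, the points $x_i$ involved lie between the roots of $p_j$ and the point $\zeta$ that (16) gives for $p_j[Z]$. Hence
$$|p_j(x_i)|\le|p_j(\zeta)|\le W^{r-3}\ell(p_j),$$
and so $\sigma\psi_j(B)\le\gamma\ell(p_j)$. ∎

### B.5. Proof of Corollary 2.5

Constants here depend only on $r$ and $c$. Let $\eta_0$ be a large multiple of $\log n/n$. Apply Chernoff's inequality to a grid of intervals. With probability at least $1-1/n$, every subinterval $I$ of length at least $\eta_0$ contains between $c_1n|I|$ and $c_2n|I|$ design points, where $c_1n\eta_0>r$. We condition on this event. The assumption on $k$ makes $(k+1)\eta_0$ as small as we need.

The operator $D$ maps the values of $(x-t_l)^{r-1}1\{x>t_l\}$ to a probability vector supported on the rows with $x_j\le t_l<x_{j+r}$. Terms of opposite sign occupy disjoint rows. So $\|D\theta^*\|_1=V$, and $\theta^*$ has at most $rk$ knots.

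Each piece counted in $H(\theta^*)$ contains all design points of some interval $(t_l,t_{l+1}]$ of length at least $c/(k+1)$. By (12), $nH(\theta^*)\le C(k+1)^{2r}$. Corollary 2.3 gives $R(\hat\theta_V,\theta^*)\le C\sigma^2L_k/n$.

Suppose next that $r\ge3$ and all knots are separated. Replace each truncated power by a convex combination of some $h_{m_l-1}$ and $h_{m_l}$, chosen so that the corresponding weighted mean of the roots of $p_{m_l-1}$ and $p_{m_l}$ is $t_l$. The two leading coefficients then match, and all these roots lie within $C\eta_0$ of $t_l$. The resulting $\theta$ has $\|D\theta\|_1=V$ and $\|\theta-\theta^*\|_\infty\le CV\eta_0^2$. Theorems 2.1 and 2.4, with $\eta$ a small multiple of $1/(k+1)$, give
$$R(\hat\theta_V,\theta^*)\le C\{\sigma^2(k+1)/n+V^2\eta_0^4\}.$$

To pass to the integrated loss, split $(0,1]$ into equal half-open cells $I$ of length between $2r\eta_0$ and $4r\eta_0$. Let $V_I$ be the sum of the absolute coefficients of those terms of $\hat f$ and $f^*$ whose break point lies in $I$. Then $\sum_IV_I\le2V$. On $I$, the function $\hat f-f^*$ is within $C\eta_0^{r-1}V_I$ of a member of $\mathcal P$. Applying (12) to that polynomial gives
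$$\int_I(\hat f-f^*)^2\nu\,dx\le\frac Cn\sum_{x_i\in I}(\hat\theta_V-\theta^*)_i^2+C\eta_0^{2r-1}V_I^2 .$$
Summing over $I$ completes the proof. ∎

### B.6. Proof of Lemma 2.6

Put $a=n^{1/q}$. Let $\theta^*$ alternate between $a$ and $-a$ on $16m$ pieces of length $m$. Then $V=2ak$ and $k\ge2\sqrt n$. Let $\xi_i=\pm a$ with probability $1/(2n)$ each, and $\xi_i=0$ otherwise.

With probability at least $1/e$, exactly one error is nonzero. On that event, $(1-1/k)\theta^*+\xi$ is feasible. Hence $\|Y-\hat\theta_V\|\le a\sqrt n/k\le a/2$, and so $\|\hat\theta_V-\theta^*\|\ge\|\xi\|-a/2=a/2$. ∎

## Appendix C. Proofs of Key Technical Results

Throughout, $K=1+2\sqrt r$.

### C.1. Interpolation nodes

Part (ii) of the next lemma rests on the classical idea of canonical points in $L^1$ approximation; see [7].

**Lemma C.1.** *(i) Let $E\subset\mathbb R^B$ be a subspace of dimension $d\le r$. For each $f\in\mathbb R^B$, some $y\in E$ agrees with $f$ at $d$ or more indices and satisfies $\|f-y\|\le K\,\mathrm{dist}(f,E)$.*

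*(ii) If $|B|>r$, there is an $r$-subset $Z\subset B$ such that $\|h_j-I_Zh_j\|_B\le K\psi_j(B)$ for all $j$.*

*Proof.* Let $\omega_i^2$ be the diagonal entries of the orthogonal projection onto $E$, and put $\|f\|_\omega=\sum_i\omega_i|f_i|$. Then $\|f\|_\omega\le\sqrt d\,\|f\|$. For $y\in E$ we have $|y_i|\le\omega_i\|y\|$, and so $\|y\|\le\|y\|_\omega$.

Let $y$ minimize $\|f-y\|_\omega$ over $E$, and let $y^0$ be the orthogonal projection of $f$. Then
$$\|y-y^0\|\le\|y-y^0\|_\omega\le2\|f-y^0\|_\omega\le2\sqrt d\,\|f-y^0\|.$$
So every minimizer satisfies the norm bound in (i).

Choose a minimizer whose residual has the most zeros. If there were fewer than $d$, some nonzero direction in $E$ would vanish at all of them. Along that direction the objective is affine, hence constant, until a further residual vanishes. This contradiction proves (i).

For (ii), take $E=\mathcal P$ and $f=x^r$. The residual just found is $p_Z$ for some $r$-subset $Z$. By optimality there are $\varepsilon_i\in[-1,1]$, equal to $\mathrm{sgn}\,p_Z(x_i)$ off $Z$, such that $\sum_i\omega_i\varepsilon_ip(x_i)=0$ for all $p\in\mathcal P$.

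By (8) and (10), $h_j-I_Zh_j$ is a nonnegative multiple of $p_Z$ at each index. So for every $p\in\mathcal P$,
$$\|h_j-I_Zh_j\|_\omega=\sum_i\omega_i\varepsilon_i(h_j-I_Zh_j)_i=\sum_i\omega_i\varepsilon_i(h_j-p)_i\le\|h_j-p\|_\omega .$$
Thus $I_Zh_j$ is a minimizer for $h_j$, and the norm bound applies to it. ∎

### C.2. The structure of the slack

Given weights $w_j\ge0$, call a block $B$ *tame with envelope* $g\in\mathbb R^B$ if, for each $j\in J(B)$,

$$h_j=p+w_j\,g\beta\quad\text{on }B \tag{17}$$

for some $p\in\mathcal P$ and some nondecreasing sequence $\beta$ with values in $[0,1]$. The product $g\beta$ is coordinatewise. Tameness passes to sub-blocks and implies $\psi_j(B)\le w_j\|g\|$. Blocks with at most $r$ points are tame with $g=0$.

**Lemma C.2.** *If $|B|>r$ and $\ell$ is positive on $B$, then $B$ is tame for the weights $\ell(p_j)$, with $\|g\|\le K\rho_\ell(B)$.*

*Proof.* Apply Lemma C.1(i) with $E=\ker\ell$ and any $f\in\mathcal P$ with $\ell(f)=1$. The residual $g\in\mathcal P$ has $\ell(g)=1$ and $\|g\|_B\le K\rho_\ell(B)$, and it vanishes on an $(r-1)$-subset $S$. Hence $g=p_S/\ell(p_S)$.

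For $i\in B\setminus S$, put $\beta_i=\ell(I_{S\cup i}h_j)/\ell(p_j)$. By Lemma A.2, this sequence is nondecreasing with values in $[0,1]$. Extend it monotonically to $S$. Formula (8) gives
$$h_j=I_Sh_j-\ell(I_Sh_j)\,g+\ell(p_j)\,g\beta\quad\text{on }B.\qquad∎$$

**Lemma C.3.** *Let $\|u\|_\infty\le\lambda$, $w_j=\lambda-|u_j|$ and $\tau>0$. Suppose $\tau\psi_j(\mathcal B)\le w_j$ for all $j$. Then $\mathcal B$ has a refinement into at most $C_r(|\mathcal B|+\|D^Tu\|^2/\tau^2)$ blocks, each tame for $w$ with $\|g\|\le6K/\tau$.*

*Proof.* Blocks with at most $r$ points need no further attention at any stage. Put $v=D^Tu$.

**Step I.** By greedy splitting, refine $\mathcal B$ into at most $|\mathcal B|+8K^2\|v\|^2/\tau^2$ blocks, each a singleton or with $\|v\|_B\le\tau/(2K)$. The remaining steps split each block into at most $C_r$ parts.

**Step II.** For such a block $B=[a,b]$, take $Z$ from Lemma C.1(ii). For $j\in J(B)$,
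$$u_j=\langle v,h_j\rangle=\sum_{i>b}v_ip_j(x_i)+\langle v,I_Zh_j\rangle_B+\langle v,h_j-I_Zh_j\rangle_B .$$
The last term is at most $K\|v\|_B\psi_j(B)\le w_j/2$ in absolute value. The middle term is $\sum_{z\in Z}c_z(h_j)_z$, with coefficients $c_z$ that do not depend on $j$.

Split $B$ into the singletons of $Z$ and the remaining runs. If $j$ is a row of a run, then $(h_j)_z=0$ for $z$ to the left of the run, and $(h_j)_z=p_j(x_z)$ for $z$ to its right. So each run has a linear functional $\ell_0$ such that
$$|u_j-\ell_0(p_j)|\le w_j/2\quad\text{on its rows}.$$

**Step III.** Split each run further by applying Lemma A.1 to $\ell_0$, $\lambda\ell^*-\ell_0$ and $\lambda\ell^*+\ell_0$. On a resulting block $B'$ with more than $r$ points, $\ell_0(p_j)$ has constant sign. Hence one of the latter two functionals, say $\ell$, satisfies $\ell(p_j)=\lambda-|\ell_0(p_j)|$ on $J(B')$. It follows that

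$$w_j/2\le\ell(p_j)\le3w_j/2\qquad(j\in J(B')). \tag{18}$$

Since $w_j\ge\tau\psi_j(B')>0$, Lemma A.1 shows that $\ell$ is positive on $B'$.

**Step IV.** Write $B'=[a',b']$. We split it into at most three blocks, each having at most $r$ points or $\rho_\ell\le4/\tau$.

If $\rho_\ell(B')\le4/\tau$, there is nothing to do. Otherwise let $j$ be the least index with $\rho_\ell([a',j])>4/\tau$, and use the blocks $[a',j-1]$, $\{j\}$ and $[j+1,b']$. Only the last needs checking, and we may assume $j\in J(B')$.

For the polynomial $p$ attaining $\psi_j(B')$, (18) gives
$$\|p\|^2_{[a',j]}+\|p_j-p\|^2_{[j+1,b']}=\psi_j(B')^2\le\big(2\ell(p_j)/\tau\big)^2 .$$
The bound on the first term gives $|\ell(p)|\le\ell(p_j)/2$. Therefore $\ell(p_j-p)\ge\ell(p_j)/2$, and the bound on the second term gives $\rho_\ell([j+1,b'])\le4/\tau$.

By Lemma C.2, these blocks are tame for the weights $\ell(p_j)$, with $\|g\|\le4K/\tau$. To pass to the weights $w_j$, multiply $g$ by $3/2$ and $\beta$ by $2\ell(p_j)/(3w_j)$. The latter factor is at most $1$ by (18). ∎

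### C.3. Errors on a tame block

**Lemma C.4.** *Assume (1), and let $g\in\mathbb R^B$ satisfy $\|g\|\le1/\sigma$. There is a random vector $\zeta\in\mathbb R^B$, orthogonal to $\mathcal P$ on $B$, such that*
$$\mathbb E\|\xi-\zeta\|_B^2\le C_r\sigma^2,\qquad\max_l\Big|\sum_{i\in B,\,i\ge l}g_i\zeta_i\Big|\le7\quad\text{almost surely}.$$

*Proof.* By scaling, let $\sigma=1$. Let $\xi_i'$ be $\xi_i1\{|g_i\xi_i|\le1/2\}$ minus its mean. Then $|g_i\xi_i'|\le1$, $\mathbb E(\xi_i')^2\le1$ and $\mathbb E(\xi_i')^4\le16$. Also,
$$\mathbb E\|\xi-\xi'\|_B^2\le4\sum_ig_i^2\,\mathbb E\xi_i^4\le4.$$
For an orthogonal projection $\Pi$ of rank $d$, expanding the quadratic form gives

$$\mathbb E\|\Pi\xi'\|^2\le d,\qquad\mathrm{Var}\,\|\Pi\xi'\|^2\le16d. \tag{19}$$

For each integer $m\ge0$, split $B$ greedily into at most $2^{m+1}+1$ blocks $A$, each a singleton or with $\|g\|_A^2\le2^{-m}$. Let $F_m$ be the span of the vectors $g1_A$, and put $E_m=F_m+\mathcal P$. Let $G_m$ be the orthogonal complement of $F_m$ in $E_m$, so that $\dim G_m\le r$. Define
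$$\zeta^m=\xi'-\Pi_{E_m}\xi'=\xi'-\Pi_{F_m}\xi'-\Pi_{G_m}\xi'.$$

The sum of $g_i\zeta_i^m$ over each $A$ is zero. So every nonzero tail sum equals a tail sum inside a single block $A$ that is not a singleton. Let $M_A$ be the largest absolute tail sum of $g_i\xi_i'$ inside $A$. The three terms of $\zeta^m$ contribute at most $M_A$, $M_A$ and $2^{-m/2}\|\Pi_{G_m}\xi'\|$ respectively. Thus all tail sums are at most $7$ in absolute value on the event
$$\Omega_m=\big\{M_A\le3\text{ for all such }A,\ \ \|\Pi_{G_m}\xi'\|^2\le2^m\big\}.$$

We use the maximal form of Bennett's inequality. For independent centered variables bounded by $1$, with total variance at most $s\le t$, the largest absolute partial sum exceeds $t$ with probability at most $2(es/t)^t$. With $s=2^{-m}$ and $t=3$, this gives $\mathbb P(M_A>3)\le2\cdot8^{-m}$. By (19), $\mathbb E\|\Pi_{G_m}\xi'\|^4\le C_r$. Hence $\mathbb P(\Omega_m^c)\le C_r4^{-m}$.

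Let $\hat m$ be the first $m$ for which $\Omega_m$ occurs, and set $\zeta=\zeta^{\hat m}$. Then $\pi_m=\mathbb P(\hat m=m)\le C_r4^{-m}$ and $d_m=\dim E_m\le C_r2^m$. By (19) and the Cauchy–Schwarz inequality,
$$\mathbb E\|\xi'-\zeta\|^2\le\sum_m\big(d_m\pi_m+4\sqrt{d_m\pi_m}\big)\le C_r.\qquad∎$$

### C.4. Proof of Proposition B.1

Apply Lemma C.3 with $\tau=\epsilon\sigma$. Then split each block greedily according to the masses $g_i^2$, resetting $g=0$ on singletons. We obtain a partition $\mathcal B'$ into at most $C_r(\epsilon)Q/\sigma^2$ tame blocks, each with $\|g\|\le1/(28\sigma)$. Since $\psi_j(B)\le w_j\|g\|$, this proves (i).

For (ii), apply Lemma C.4 to $28g$ on each block $B\in\mathcal B'$, and join the resulting vectors into $\zeta\in\mathbb R^n$. The sequence $\beta$ in (17) is a combination of the indicators $1\{i\ge l\}$, with nonnegative coefficients summing to at most one. Hence $|\langle\zeta,h_j\rangle_B|\le w_j/4$ for $j\in J(B)$. By (9),
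$$\langle\zeta,\alpha\rangle\le\frac14\sum_jw_j|(D\alpha)_j|\qquad\text{for all }\alpha.$$
Take $X=\|\xi-\zeta\|$. ∎

### C.5. Proof of Proposition B.2

For a unit vector $\alpha$, we have $\mathbb E\langle\alpha,\xi\rangle^2\ge\kappa\sigma^2$ and $\mathbb E\langle\alpha,\xi\rangle^4\le3\sigma^4$. Hölder's inequality gives $\mathbb E|\langle\alpha,\xi\rangle|\ge2\delta\sigma$, where $\delta=\kappa^{3/2}/(2\sqrt3)$. Put $\epsilon=\delta/\sqrt{r+2}$.

Call a block $B$ *bad* if $\epsilon\sigma\psi_j(B)>w_j$ for some $j\in J(B)$. Scanning from the left, repeatedly cut off the shortest bad initial block. Suppose this produces $M$ bad blocks. Separating the last point of each gives a partition $\mathcal B$ with at most $2M+1$ blocks, none of them bad. It remains to bound $M$.

Take $r+2$ consecutive bad blocks $A_0,\dots,A_{r+1}$, with witnesses $j_l\in J(A_l)$. Since $\dim\mathcal P=r$, there are coefficients $c_l$, not all zero, such that
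$$\sum_lc_lp_{j_l}=0,\qquad\sum_lc_l\varsigma_{j_l}=0 .$$
By the first equation, $\alpha=\sum_lc_lh_{j_l}$ is supported in $\bigcup_lA_l$. On $A_l$, it differs from $c_lh_{j_l}$ by a member of $\mathcal P$. Therefore
$$\|\alpha\|^2\ge\sum_lc_l^2\psi_{j_l}(A_l)^2>0.$$
Normalize so that $\|\alpha\|=1$. By the Cauchy–Schwarz inequality, $\sum_l|c_l|w_{j_l}\le\delta\sigma$.

By the second equation,
$$\langle\alpha,D^T\hat u\rangle=\sum_lc_l\hat u_{j_l}=-\sum_lc_l\varsigma_{j_l}(\hat\lambda-\varsigma_{j_l}\hat u_{j_l}).$$
The expected absolute value of this quantity is at most $\delta\sigma$. Hence $\mathbb E|\langle\alpha,\xi-D^T\hat u\rangle|\ge\delta\sigma$.

Disjoint groups of bad blocks give orthonormal vectors $\alpha$. Bessel's inequality now yields
$$\mathbb E\|\xi-D^T\hat u\|^2\ge\delta^2\sigma^2\lfloor M/(r+2)\rfloor .$$
Since $D^T\hat u\perp\mathcal P$, the left side is also at least $r\kappa\sigma^2$. Together, these two bounds give $\sigma^2(2M+1)\le C_r(\kappa)\,\mathbb E\|\xi-D^T\hat u\|^2$. ∎

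## References

1. Amelunxen, D., Lotz, M., McCoy, M. B. and Tropp, J. A. (2014). Living on the edge: phase transitions in convex programs with random data. *Inf. Inference* 3, 224–294.
2. Bellec, P. C. (2018). Sharp oracle inequalities for least squares estimators in shape restricted regression. *Ann. Statist.* 46, 745–780.
3. Borcea, J. and Brändén, P. (2009). The Lee–Yang and Pólya–Schur programs. II. Theory of stable polynomials and applications. *Comm. Pure Appl. Math.* 62, 1595–1631.
4. Chatterjee, S. (2024). Minmax trend filtering: generalizations of total variation denoising via a local minmax/maxmin formula. arXiv:2410.03041.
5. Chaudhuri, A. and Chatterjee, S. (2022). A cross validation framework for signal denoising with applications to trend filtering, dyadic CART and beyond. arXiv:2201.02654.
6. Dalalyan, A. S., Hebiri, M. and Lederer, J. (2017). On the prediction performance of the Lasso. *Bernoulli* 23, 552–581.
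7. Dryanov, D. and Petrov, P. (2012). Canonical sets of best $L_1$-approximation. *J. Funct. Spaces Appl.*, Article 435945.
8. Ghoshal, D., Goswami, S. and Chatterjee, S. Limit distribution theory for univariate total variation denoising. arXiv:2612.47023.
9. Guntuboyina, A., Lieu, D., Chatterjee, S. and Sen, B. (2020). Adaptive risk bounds in univariate total variation denoising and trend filtering. *Ann. Statist.* 48, 205–229. arXiv:1702.05113.
10. Kim, S.-J., Koh, K., Boyd, S. and Gorinevsky, D. (2009). $\ell_1$ trend filtering. *SIAM Rev.* 51, 339–360.
11. Lin, K., Sharpnack, J., Rinaldo, A. and Tibshirani, R. J. (2017). A sharp error analysis for the fused lasso, with application to approximate changepoint screening. *Adv. Neural Inf. Process. Syst.* 30.
12. Madrid Padilla, O. H. and Chatterjee, S. (2022). Risk bounds for quantile trend filtering. *Biometrika* 109, 751–768.
13. Mammen, E. and van de Geer, S. (1997). Locally adaptive regression splines. *Ann. Statist.* 25, 387–413.
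14. Ortelli, F. and van de Geer, S. (2021). Prediction bounds for higher order total variation regularized least squares. *Ann. Statist.* 49, 2755–2773.
15. Oymak, S. and Hassibi, B. (2016). Sharp MSE bounds for proximal denoising. *Found. Comput. Math.* 16, 965–1029.
16. Rudin, L. I., Osher, S. and Fatemi, E. (1992). Nonlinear total variation based noise removal algorithms. *Physica D* 60, 259–268.
17. Steidl, G., Didas, S. and Neumann, J. (2006). Splines in higher order TV regularization. *Int. J. Comput. Vis.* 70, 241–255.
18. Tibshirani, R. J. (2014). Adaptive piecewise polynomial estimation via trend filtering. *Ann. Statist.* 42, 285–323.
19. Tibshirani, R. J. (2022). Divided differences, falling factorials, and discrete splines. *Found. Trends Mach. Learn.* 15, 694–846.
20. Wang, Y.-X., Smola, A. and Tibshirani, R. J. (2014). The falling factorial basis and its statistical applications. *Proc. 31st ICML*. arXiv:1405.0558.
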